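\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\av}{av}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scV}{\mathcal{V}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\db}{\bar\partial}
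\newcommand{\ddb}{i\partial\bar\partial}

\title[Extremal metrics on fibrations: a short proof]{A short proof of the existence of extremal metrics on fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to B$ be a holomorphic submersion whose polarised fibres have discrete automorphism group and carry constant scalar curvature K\"ahler metrics. Dervan and Sektnan proved that a twisted extremal metric on $B$ whose extremal vector field lifts to $X$ gives rise to extremal metrics on $X$, in the classes where the base is large. We give a short, self-contained proof of their theorem. It needs no moduli space, no structure theory for automorphism groups, and no elliptic estimates uniform in the adiabatic parameter.
\end{abstract}

\maketitle

\section{Introduction}

Which K\"ahler classes contain an extremal metric, that is, one whose scalar curvature has holomorphic gradient? The question is difficult already for constant scalar curvature K\"ahler (cscK) metrics. One of the few general ways to produce examples is to start from a fibration, choose canonical metrics on the fibres and on the base, and make the base very large.

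Hong \cite{hong} did this for the projectivisation of a stable vector bundle over a cscK manifold, and extremal versions of his construction were found by Br\"onnle \cite{bronnle} and Lu--Seyyedali \cite{lu-seyyedali}. Fine \cite{fine} treated fibres which vary in moduli but have no continuous automorphisms. He found that the variation of the fibres is recorded by a Weil--Petersson type form $\alpha$ on the base, and that the right quantity to prescribe there is $S(\omega_B)-\Lambda_{\omega_B}\alpha$. If the gradient $\nu$ of this function is holomorphic, $\omega_B$ is called \emph{twisted extremal} and $\nu$ is its \emph{extremal vector field}. The purpose of this paper is to reprove the following extension of Fine's work.

\begin{theorem}[Dervan--Sektnan {\cite[Theorem 1.1]{DS}}]\label{thm:main}
Let $\pi:X\to B$ be a holomorphic submersion of compact complex manifolds, with $H$ a relatively ample line bundle on $X$ and $L$ an ample line bundle on $B$. Assume that
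\begin{enumerate}
\item[(i)] every fibre $(X_b,H_b)$ has discrete automorphism group and admits a cscK metric;
\item[(ii)] $c_1(L)$ contains a twisted extremal metric $\omega_B$, for the twist $\alpha$ defined in \eqref{eq:alpha}, whose extremal vector field $\nu$ lifts to $X$.
\end{enumerate}
Then $c_1(rL+H)$ contains an extremal metric for all $r\gg0$.
\end{theorem}

As in \cite{DS}, a lift means a holomorphic vector field on $X$ which projects to $\nu$ and has a zero; Remark \ref{rmk:zero} shows that the requirement of a zero can be dropped. Only the \emph{polarised} automorphism groups of the fibres are assumed discrete. An extremal metric is cscK exactly when the Futaki invariant of its class vanishes \cite{calabi}, so one also recovers:

\begin{corollary}
For $r\gg 0$, the class $c_1(rL+H)$ contains a cscK metric if and only if its Futaki invariant is zero.
\end{corollary}

The proof in \cite{DS} constructs approximate solutions and then perturbs them. Behind these two steps lie three substantial inputs. The first is moduli theory: the Fujiki--Schumacher theorem on positivity of the Weil--Petersson form \cite{FS}, Chow stability and universal families are used to lift the kernel of the linearised equation on $B$ to $X$. The second is an analogue for maps of Calabi's structure theorem for automorphism groups. The third is Fine's analysis on $X$, uniform in $r$ \cite[Sections 5 and 6]{fine}. The later generalisations \cite{DS2,ortu} follow the same scheme, with the lifting of automorphisms as a hypothesis.

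We keep the two steps, which are due in this setting to Fine, but use none of the three inputs. They are replaced as follows.

\begin{enumerate}
\item The quadratic form of the linearised operator on $B$ is the limit of that of the Lichnerowicz operator on $X$, and so is visibly a sum of two squares (Proposition \ref{prop:hessian}). When both vanish, a short calculation in coordinates shows that a horizontal lift is holomorphic (Lemma \ref{lem:lift}). We never need to know that $\alpha$ is semipositive, or even closed.
\item We impose only those symmetries which the given metrics already have. A compactness argument shows that gradients of real invariant functions cannot approach any other holomorphic vector field (Proposition \ref{prop:gap}). Thus it does not matter whether our symmetries are maximal in $\Aut(X)$.
\item Suitably rescaled, the extremal equation is smooth in $1/r$ at $0$, and its linearisation there is onto. It can therefore be solved with an error smaller than \emph{every} power of $1/r$. After this any polynomial loss is affordable, and all estimates can be made crudely, in the H\"older spaces of one fixed metric.
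\end{enumerate}

Several ingredients come from earlier work. The expansion in Lemma \ref{lem:expansion} is Fine's, as is the idea of bounding the Lichnerowicz operator below by means of $\db$ on $TX$. Solving modulo Killing potentials among invariant functions goes back to LeBrun--Simanca \cite{LS}; see also \cite{APS}. The identity in Proposition \ref{prop:hessian} is also what results from combining \cite[Section 3]{DS} with \cite{FS}. Our derivation of it is an infinitesimal counterpart of Stoppa's adiabatic expansion of the K-energy \cite{stoppa}, and the Lichnerowicz operator is expanded for a related purpose in \cite{DS2}. Horizontal lifts are a standard tool of Siu and Schumacher, and criteria for their holomorphicity appear in Berndtsson's work; see \cite{berndtsson}.

Apart from textbook analysis, the proof quotes only the facts in Section \ref{sec:extremal} and Donaldson's uniqueness theorem for cscK metrics, which is needed already to define $\alpha$.

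\vspace{3mm}\noindent{\bf Outline:} Section \ref{sec:prelims} fixes conventions and expands the scalar curvature. Section \ref{sec:lifting} chooses the symmetries and gives two criteria for a vector field to be one of them. The equation is solved to infinite order in Section \ref{sec:approx}, and exactly in Section \ref{sec:ift}.

\vspace{3mm}\noindent{\bf Notation:} Manifolds, including the fibres, are connected. The fibres have dimension $m$ and the base has dimension $n$. Pullbacks by $\pi$ are omitted, and $\epsilon=1/r$. Unless a metric is indicated, norms on $X$ are those of a fixed background metric, and $O(\epsilon^p)$ is meant in every $C^k$ norm. We fix a H\"older exponent $\gamma\in(0,1)$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Extremal metrics}\label{sec:extremal}

Let $(Y,\omega)$ be a compact K\"ahler manifold, with $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$. We put $\Ric\omega=-\ddb\log\det g$, $S(\omega)=\Lambda_\omega\Ric\omega$ and $\Delta=\Lambda_\omega\ddb$. Vector fields are of type $(1,0)$, and $\Re\xi$, $\Im\xi$ are the associated real fields. The gradient $\nabla\phi=\nabla_\omega\phi$ is defined by $\iota_{\nabla\phi}\omega=i\db\phi$.

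\begin{theorem}[{\cite[Theorem 1]{LS}}]\label{thm:LS}
For a holomorphic vector field $\xi$ on $Y$ the following are equivalent: $\xi$ has a zero; $\theta(\xi)=0$ for every holomorphic one-form $\theta$; $\xi=\nabla_\omega h$ for some complex function $h$.
\end{theorem}

These fields form a Lie algebra $\mfh(Y)$. When $Y$ is polarised, it is the Lie algebra of the polarised automorphism group.

Suppose $\eta$ is a closed real $(1,1)$-form and $\iota_\xi\eta=i\db h$. By Cartan's formula,
\begin{equation}\label{eq:cartan}
\mathrm{Lie}_{\Im\xi}\,\eta=\ddb\Im h,
\end{equation}
so $\Im\xi$ preserves $\eta$ exactly when $h$ can be chosen real. If $\xi$ is holomorphic, then also
\begin{equation}\label{eq:potential}
\iota_\xi(\eta+\ddb\phi)=i\db(h+\xi\phi).
\end{equation}

Let $\D=\db\nabla$, and for real $\phi$ put $\scL_\omega\phi=\Re\D^*\D\phi$. This operator has leading term $\Delta^2$, its coefficients involve at most three derivatives of the metric, and it satisfies $\int\phi\,\scL_\omega\phi=\int|\D\phi|^2$. The derivative of $S(\omega+\ddb\phi)$ at $\phi=0$ is $-\scL_\omega\phi+\Re(\nabla\phi)(S(\omega))$ \cite[Section 4.1]{szekelyhidi}. If $h$ is real and $\xi=\nabla h$, then $\Re\xi\phi=\Re(\nabla\phi)(h)$. Hence, for real $\phi$ with $(\Im\xi)\phi=0$,
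\begin{equation}\label{eq:lin}
\frac{d}{dt}\Big|_{t=0}\big(S(\omega+t\,\ddb\phi)-h-t\,\xi\phi\big)=-\scL_\omega\phi+\Re(\nabla\phi)\big(S(\omega)-h\big).
\end{equation}

\subsection{Fibrations}

From now on we are in the setting of Theorem \ref{thm:main}, so $\mfh(X_b)=0$ for all $b$. Let $\scV=\ker d\pi$. A closed real $(1,1)$-form $\Omega$ which is positive on the fibres defines a horizontal bundle $\scH\cong\pi^*TB$, the $\Omega$-orthogonal complement of $\scV$. Subscripts $\scV$ and $\scH$ denote the purely vertical and purely horizontal parts of a form, so that $\Omega=\Omega_\scV+\Omega_\scH$. We write $S_\scV(\Omega)$ for the fibrewise scalar curvature and $\rho=-\ddb\log\det\Omega_\scV$ for the curvature of $\det\scV$. On each fibre $\rho$ restricts to the Ricci form.

A polarised manifold with discrete automorphism group has at most one cscK metric \cite{donaldson}. The Lichnerowicz operator of the cscK metric on $X_b$ is invertible modulo constants, so by the implicit function theorem and uniqueness these metrics vary smoothly with $b$. They are therefore the restrictions of a closed $(1,1)$-form $\omega_0\in c_1(H)$, and their scalar curvature is a topological constant $S_0$. Unless we say otherwise, $\scH$ and $\rho$ refer to $\omega_0$. The twist is
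\begin{equation}\label{eq:alpha}
\alpha=-\frac{\int_{X/B}\rho_\scH\wedge\omega_0^m}{\int_{X/B}\omega_0^m}.
\end{equation}
If $\av:C^\infty(X)\to C^\infty(B)$ is the fibrewise average with respect to $\omega_0^m$, then $\Lambda_\beta\alpha=-\av\Lambda_\beta\rho_\scH$ for every K\"ahler form $\beta$ on $B$. We set
$$s=S(\omega_B)-\Lambda_{\omega_B}\alpha,\qquad \nu=\nabla_{\omega_B}s,\qquad \mu=\omega_0^m\wedge\omega_B^n.$$

By fibrewise uniqueness and the $\partial\db$-lemma, the only freedom in $\omega_0$ is to add $\ddb\phi$ with $\phi\in C^\infty(B)$. This leaves $\scH$, $\rho$ and $\alpha$ unchanged, and adds a fixed positive multiple of $\ddb\phi$ to $\int_{X/B}\omega_0^{m+1}$. Solving a Poisson equation on $B$, we see that there is \emph{exactly one} choice of $\omega_0$ for which
\begin{equation}\label{eq:normalise}
\Lambda_{\omega_B}\int_{X/B}\omega_0^{m+1}\quad\text{is constant},
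\end{equation}
and we make this choice.

Let $\scL_\scV$ be the operator on $X$ which acts on each fibre as the Lichnerowicz operator of its cscK metric. It is a smooth family of self-adjoint elliptic operators, each with kernel the constants. Consequently
\begin{equation}\label{eq:vertical}
\av\circ\scL_\scV=0,\quad\text{and $\scL_\scV$ is a bijection of }\{w\in C^\infty(X):\av w=0\}.
\end{equation}

\begin{lemma}\label{lem:expansion}
For $\Omega$ as above, $\beta$ a K\"ahler form on $B$ and $\epsilon>0$ small,
$$S(\Omega+\epsilon^{-1}\beta)=S_\scV(\Omega)+\epsilon R(\epsilon,\Omega,\beta),$$
where $R$ is a smooth function of $\epsilon$ and the $2$-jets of $\Omega$ and $\beta$, up to and including $\epsilon=0$. Moreover $\av R(0,\omega_0,\beta)=S(\beta)-\Lambda_\beta\alpha$.
\end{lemma}

\begin{proof}
Use the splitting and the form $\rho$ defined by $\Omega$. Then $\omega=\Omega+\epsilon^{-1}\beta$ equals $\Omega_\scV+\epsilon^{-1}(\beta+\epsilon\Omega_\scH)$, so its trace is $\Lambda_\omega=\Lambda_{\Omega_\scV}+\epsilon\Lambda_{\beta+\epsilon\Omega_\scH}$. Its volume form is a constant multiple of $e^{\epsilon\tau}\Omega^m\wedge\beta^n$, where $\tau=\epsilon^{-1}\log\big((\beta+\epsilon\Omega_\scH)^n/\beta^n\big)$ is smooth at $\epsilon=0$. Therefore $\Ric\omega=\rho+\Ric\beta-\epsilon\,\ddb\tau$, and taking the trace gives the expansion with
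$$R=\Lambda_{\beta+\epsilon\Omega_\scH}(\rho_\scH+\Ric\beta)-\Lambda_\omega\ddb\tau.$$
At $\epsilon=0$ the last term is a fibrewise Laplacian, which has average zero.
\end{proof}

\section{Lifting vector fields}\label{sec:lifting}

\subsection{Symmetries}

A holomorphic vector field on $X$ projects to one on $B$, because the fibres are compact and connected. Consider the real vector space
$$\mfk=\{\xi\in\mfh(X):\ \Im\xi\text{ preserves }\omega_B\}.$$

\begin{lemma}\label{lem:potentials}
If $\xi\in\mfk$, then $\Im\xi$ preserves $\omega_0$. There are unique real functions $h^B_\xi\in C^\infty(B)$ and $h^X_\xi\in C^\infty(X)$, of integral zero against $\mu$, with $\iota_\xi\omega_B=i\db h^B_\xi$ and $\iota_\xi\omega_0=i\db h^X_\xi$.
\end{lemma}

\begin{proof}
The flow of $\Im\xi$ consists of biholomorphisms covering isometries of $\omega_B$. It therefore takes $\omega_0$ to fibrewise cscK forms in $c_1(H)$ satisfying \eqref{eq:normalise}, and by uniqueness these equal $\omega_0$. Theorem \ref{thm:LS}, applied to $\omega_0+r\omega_B$ for two large values of $r$, shows that $\iota_\xi\omega_B$ and $\iota_\xi\omega_0$ are $\db$-exact on $X$. The normalised potentials are real by \eqref{eq:cartan}. The first is holomorphic on each fibre, so is a function on $B$.
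\end{proof}

Let $\tilde\nu\in\mfh(X)$ be a lift of $\nu$. Since $\iota_{\tilde\nu}\omega_B=i\db s$ and $s$ is real, we have $\tilde\nu\in\mfk$ and $s=h^B_{\tilde\nu}+c_0$ for a constant $c_0$. Choose a real subspace $\mft\subset\mfk$ of commuting vector fields which contains $\tilde\nu$ and is maximal with these properties. Call an object on $X$ or $B$ \emph{invariant} if it is preserved by the flow of $\Im\xi$ for all $\xi\in\mft$. Then $\omega_0$ and $\omega_B$ are invariant, hence so are $\alpha$, $s$, and the potentials $h^B_\xi$, $h^X_\xi$ for $\xi\in\mft$. By maximality,
\begin{equation}\label{eq:maximal}
\text{every invariant element of $\mfk$ lies in $\mft$.}
\end{equation}
For an invariant K\"ahler metric $\omega$ on $X$, let $\overline\mft_\omega$ be the space of real functions $h$ with $\nabla_\omega h\in\mft$. Such functions are invariant. By Theorem \ref{thm:LS} and \eqref{eq:cartan}, every element of $\mft$ is the gradient of one of them.

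\subsection{Two criteria}

Write $v^\scH$ for the horizontal lift of a vector field $v$ on $B$, and $\db_\scV v^\scH$ for the restriction of $\db v^\scH$ to vertical vectors. As $d\pi$ is holomorphic,
\begin{equation}\label{eq:project}
d\pi\circ\db v^\scH=\db v\circ d\pi.
\end{equation}
In particular $\db_\scV v^\scH$ takes values in $\scV$.

\begin{lemma}\label{lem:lift}
Let $f$ be a real invariant function on $B$ and $v=\nabla_{\omega_B}f$. If $\db v=0$ and $\db_\scV v^\scH=0$, then $\xi=v^\scH$ lies in $\mft$, and $f-h^B_\xi$ is constant.
\end{lemma}

\begin{proof}
Take holomorphic coordinates $(z^a,t^j)$ with $\pi(z,t)=t$. Let $g_{I\bar J}$ be the coefficients of $\omega_0$, where capital indices run over all coordinates. Fix a base index $k$ and put
$$\zeta=(\db\xi)(\partial_{\bar k})=(\partial_{\bar k}\xi^a)\partial_a,\qquad \psi=\xi^Ig_{I\bar k}.$$
Changing the fibre coordinates alters $\partial_{\bar k}$ by a vertical vector, and vertical vectors are annihilated by both $\db\xi$ and $\iota_\xi\omega_0$. So $\zeta$ and $\psi$ are defined on the whole of each fibre over the chart. Let $c$ be a fibre index. Since $\partial_{\bar c}\xi^I=0$, the field $\zeta$ is holomorphic on fibres. Applying $\partial_{\bar k}$ to the horizontality condition $\xi^Ig_{I\bar c}=0$ and using $d\omega_0=0$ gives
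$$\zeta^ag_{a\bar c}=-\xi^I\partial_{\bar k}g_{I\bar c}=-\xi^I\partial_{\bar c}g_{I\bar k}=-\partial_{\bar c}\psi.$$
Thus $\zeta|_{X_b}$ is a holomorphic gradient, and so vanishes because $\mfh(X_b)=0$. This proves that $\xi$ is holomorphic.

Now $\xi$ vanishes over any critical point of $f$, and $\iota_\xi\omega_B=i\db f$ with $f$ real. Hence $\xi\in\mfk$. It is invariant, so \eqref{eq:maximal} applies.
\end{proof}

The second criterion concerns limits of gradients. Call a family $\omega_\epsilon$ of invariant K\"ahler metrics on $X$ \emph{adiabatic} if, for some $C$ and all small $\epsilon$,
\begin{equation}\label{eq:adiabatic}
(1-C\epsilon)\,\omega'_\epsilon\le\omega_\epsilon\le(1+C\epsilon)\,\omega'_\epsilon,\qquad\text{where }\ \omega'_\epsilon=(\omega_0)_\scV+\epsilon^{-1}\omega_B.
\end{equation}
For such a family $\epsilon\omega_\epsilon\to\omega_B$ and $\mu_\epsilon:=\binom{m+n}{n}^{-1}\epsilon^n\omega_\epsilon^{m+n}\to\mu$ uniformly as $\epsilon\to0$.

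\begin{proposition}\label{prop:gap}
Let $\omega_\epsilon$ be adiabatic. There is a constant $C$ such that, for all small $\epsilon$ and all real invariant $\phi\in C^2(X)$,
$$\inf_{\xi\in\mft}\|\nabla_{\omega_\epsilon}\phi-\xi\|_{L^2}\le C\,\|\db\nabla_{\omega_\epsilon}\phi\|_{L^2},$$
both norms being those of the fixed background metric.
\end{proposition}

\begin{proof}
Suppose not. Subtracting elements of $\overline\mft_{\omega_\epsilon}$ and rescaling, we find $\epsilon_j\to0$ and real invariant $\phi_j$ whose gradients $\xi_j=\nabla_{\omega_{\epsilon_j}}\phi_j$ satisfy
$$\|\xi_j\|_{L^2}=1,\qquad \xi_j\perp\mft,\qquad \|\db\xi_j\|_{L^2}\to0,$$
where orthogonality refers to the real $L^2$ inner product. The operator $\db^*\db$ on vector fields is elliptic and independent of $j$, so the $\xi_j$ are bounded in $L^2_1$. By Rellich's lemma a subsequence converges in $L^2$ to an invariant holomorphic vector field $\xi\ne0$ with $\xi\perp\mft$.

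Let $\theta$ be a holomorphic one-form on $X$. Then $\theta(\xi_j)\mu_{\epsilon_j}$ is a constant multiple of the exact form $\theta\wedge\db\phi_j\wedge\omega_{\epsilon_j}^{m+n-1}$. Integrating and letting $j\to\infty$ shows that the constant $\theta(\xi)$ is zero, so $\xi\in\mfh(X)$. Next, because $\phi_j$ is real, the one-form $\iota_{\Im\xi_j}(\epsilon_j\omega_{\epsilon_j})=\frac12\epsilon_j\,d\phi_j$ is closed. Its $L^2$ limit $\iota_{\Im\xi}\omega_B$ is therefore closed too, so $\xi\in\mfk$. By \eqref{eq:maximal} we get $\xi\in\mft$, a contradiction.
\end{proof}

\begin{remark}\label{rmk:zero}
If $\nu$ has any holomorphic lift, it has one in $\mfh(X)$. Indeed, let $G=\Aut_0(X)$ and let $G_{\rm aff}$ be its largest connected linear algebraic subgroup. Then $G_{\rm aff}$ has Lie algebra $\mfh(X)$ and $G/G_{\rm aff}$ is an abelian variety, and likewise for $B$ \cite{fujiki}. Blanchard's lemma gives a homomorphism of algebraic groups $q:G\to\Aut_0(B)$ covered by the action on $X$ \cite[Section 7]{brion}. The identity component of $q(G)\cap\Aut_0(B)_{\rm aff}$ is linear, so it maps trivially to the abelian variety $q(G)/q(G_{\rm aff})$. Its Lie algebra contains $\nu$, so $\nu$ is the image of an element of $\mfh(X)$.
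\end{remark}

\section{Approximate solutions}\label{sec:approx}

From here on, all functions are real and invariant. The goal of this section is the following.

\begin{theorem}\label{thm:approx}
There are an adiabatic family $\omega_\epsilon\in c_1(H)+\epsilon^{-1}c_1(L)$, with $\epsilon\omega_\epsilon=O(1)$, and functions $h_\epsilon\in\overline\mft_{\omega_\epsilon}$ such that $S(\omega_\epsilon)-h_\epsilon=O(\epsilon^p)$ for every $p$.
\end{theorem}

The unknown is $x=(u,f,\xi,c)$, where $u\in C^\infty(X)$, $f\in C^\infty(B)$, $\xi\in\mft$ and $c\in\R$. For $f$ small in $C^2$, put
\begin{align*}
\omega(\epsilon,x)&=\omega_0+\epsilon\,\ddb u+\epsilon^{-1}(\omega_B+\ddb f),\\
h(\epsilon,x)&=S_0+\epsilon(c+h^B_\xi+\xi f)+\epsilon^2h^X_\xi+\epsilon^3\xi u,\\
\Phi(\epsilon,x)&=\epsilon^{-1}\big(S(\omega(\epsilon,x))-h(\epsilon,x)\big).
\end{align*}
By \eqref{eq:potential}, the gradient of $h(\epsilon,x)$ with respect to $\omega(\epsilon,x)$ is $\epsilon^2\xi\in\mft$. If $u=O(1)$ and $f=O(\epsilon)$, then $\omega(\epsilon,x)-\omega'_\epsilon$ is the sum of a bounded horizontal form and an $O(\epsilon)$ form, so the family $\omega(\epsilon,x)$ is adiabatic.

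We have $S_\scV(\omega_0+\epsilon\,\ddb u)=S_0-\epsilon\scL_\scV u+O(\epsilon^2)$. So by Lemma \ref{lem:expansion}, $\Phi$ is a smooth function of $\epsilon$, $\xi$, $c$ and the $4$-jets of $u$ and $f$, up to and including $\epsilon=0$, and
\begin{equation}\label{eq:limit}
\Phi(0,x)=-\scL_\scV u+R(0,\omega_0,\omega_B+\ddb f)-c-h^B_\xi-\xi f.
\end{equation}
The function $R(0,\omega_0,\omega_B)$ has fibrewise average $s=h^B_{\tilde\nu}+c_0$. By \eqref{eq:vertical} there is therefore a $u_0$ such that $x_0=(u_0,0,\tilde\nu,c_0)$ solves $\Phi(0,x_0)=0$. Here and below, the solutions given by \eqref{eq:vertical} are invariant because they are unique.

Let $\scA$ be the derivative of $\Phi(0,\cdot)$ at $x_0$. From \eqref{eq:limit} and Lemma \ref{lem:expansion},
\begin{equation}\label{eq:triangular}
\scA(u,0,0,0)=-\scL_\scV u,\qquad \av\scA(u,f,\xi,c)=-\scL_\alpha f-h^B_\xi-c,
\end{equation}
where, with $\beta_t=\omega_B+t\,\ddb f$,
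$$\scL_\alpha f=-\frac{d}{dt}\Big|_{t=0}\big(S(\beta_t)-\Lambda_{\beta_t}\alpha\big)+(\Re\nu)f.$$
The operator $\scL_\alpha$ on $B$ preserves invariant functions and has leading term $\Delta^2$. We do not need to compute its other terms.

\begin{proposition}\label{prop:hessian}
For $f\in C^\infty(B)$ and $v=\nabla_{\omega_B}f$,
$$\int_Xf\,\scL_\alpha f\;\mu=\int_X\big(|\db v|^2_{\omega_B}+|\db_\scV v^\scH|^2_{\omega_0}\big)\,\mu.$$
\end{proposition}

\begin{proof}
In this proof let $\omega_\epsilon=\omega(\epsilon,x_0)$ and $\xi_\epsilon=\nabla_{\omega_\epsilon}(\epsilon^{-1}f)$. Moving $x_0$ in the direction $(0,f,0,0)$ changes $\omega_\epsilon$ by the potential $\epsilon^{-1}f$. So by \eqref{eq:lin}, the derivative $\dot\Phi_\epsilon$ of $\Phi(\epsilon,\cdot)$ in this direction satisfies
$$\epsilon\,\dot\Phi_\epsilon=-\scL_{\omega_\epsilon}(\epsilon^{-1}f)+\epsilon\Re\xi_\epsilon\big(\Phi(\epsilon,x_0)\big).$$
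Multiplying by $\epsilon^{-1}f$ and integrating gives
\begin{equation}\label{eq:paired}
\int_Xf\,\dot\Phi_\epsilon\,\mu_\epsilon=-\int_X|\db\xi_\epsilon|^2_{\omega_\epsilon}\,\mu_\epsilon+\int_Xf\Re\xi_\epsilon\big(\Phi(\epsilon,x_0)\big)\,\mu_\epsilon.
\end{equation}
By \eqref{eq:triangular}, the left side tends to $-\int f\scL_\alpha f\,\mu$ as $\epsilon\to0$.

In the splitting defined by $\Omega=\omega_0+\epsilon\,\ddb u_0$, the field $\xi_\epsilon$ is horizontal and is determined by $\iota_{\xi_\epsilon}(\omega_B+\epsilon\Omega_\scH)=i\db f$. It is therefore smooth in $\epsilon$ at $0$, with $\xi_\epsilon=v^\scH+O(\epsilon)$. As $\Phi(\epsilon,x_0)=O(\epsilon)$, the last integral in \eqref{eq:paired} tends to zero.

It remains to find the limit of $|\db\xi_\epsilon|^2_{\omega_\epsilon}$, and by \eqref{eq:adiabatic} we may use $\omega'_\epsilon$ instead. A $TX$-valued $(0,1)$-form $E$ has four blocks in the splitting defined by $\omega_0$, and
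$$|E|^2_{\omega'_\epsilon}=|E_{\scH\to\scH}|^2+|E_{\scV\to\scV}|^2+\epsilon\,|E_{\scH\to\scV}|^2+\epsilon^{-1}|E_{\scV\to\scH}|^2,$$
with norms on the right taken using $(\omega_0)_\scV+\omega_B$. For $E=\db v^\scH$, equation \eqref{eq:project} shows that the first block is $\db v$, the second is $\db_\scV v^\scH$, and the last is zero. The difference $\db\xi_\epsilon-\db v^\scH=O(\epsilon)$ has $\omega'_\epsilon$-norm at most $C\epsilon^{1/2}$. Hence $|\db\xi_\epsilon|^2_{\omega_\epsilon}\to|\db v|^2+|\db_\scV v^\scH|^2$ uniformly.
\end{proof}

\begin{corollary}\label{cor:onto}
Every smooth invariant function $w$ on $X$ lies in the image of $\scA$.
\end{corollary}

\begin{proof}
Let $\Pi_B$ be the $L^2(\omega_B)$-orthogonal projection onto $\{h^B_\xi+c:\xi\in\mft,\ c\in\R\}$. Suppose $(\scL_\alpha+\Pi_B)f=0$. Pairing with $f$ and using Proposition \ref{prop:hessian}, we find that $\db v$, $\db_\scV v^\scH$ and $\Pi_Bf$ all vanish. By Lemma \ref{lem:lift}, $f=\Pi_Bf=0$. As a map $C^{4,\gamma}\to C^{0,\gamma}$ of invariant functions, $\scL_\alpha+\Pi_B$ is a compact perturbation of the isomorphism $\Delta^2+1$. Being injective, it is an isomorphism.

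So there is an $f$, smooth by elliptic regularity, with $(\scL_\alpha+\Pi_B)f=-\av w$. Write $\Pi_Bf=h^B_\xi+c$. By \eqref{eq:triangular}, $w-\scA(0,f,\xi,c)$ has fibrewise average zero, and by \eqref{eq:vertical} it equals $\scA(u,0,0,0)$ for some $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Suppose that $y=\sum_{j<p}\epsilon^jx_j$ satisfies $\Phi(\epsilon,y)=O(\epsilon^p)$, as is the case for $p=1$. Since $\Phi$ is smooth, Taylor's theorem gives $\Phi(\epsilon,y)=\epsilon^pw+O(\epsilon^{p+1})$ with $w$ smooth and invariant, and also
$$\Phi(\epsilon,y+\epsilon^px_p)=\epsilon^p(w+\scA x_p)+O(\epsilon^{p+1}).$$
By Corollary \ref{cor:onto} we may choose $x_p$ with $\scA x_p=-w$, and continue.

Borel's lemma now provides $x(\epsilon)$ with $x(\epsilon)-\sum_{j<p}\epsilon^jx_j=O(\epsilon^p)$ for every $p$. It is obtained by multiplying the terms of the series by cut-off functions of $\epsilon$, so it is invariant. Then $\Phi(\epsilon,x(\epsilon))=O(\epsilon^p)$ for every $p$, and we take $\omega_\epsilon=\omega(\epsilon,x(\epsilon))$ and $h_\epsilon=h(\epsilon,x(\epsilon))$.
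\end{proof}

\section{The implicit function theorem argument}\label{sec:ift}

Let $\omega_\epsilon$ and $h_\epsilon$ be given by Theorem \ref{thm:approx}. Write $\nabla=\nabla_{\omega_\epsilon}$ and $\scL=\scL_{\omega_\epsilon}$, and let $\Pi$ be the $L^2(\omega_\epsilon)$-orthogonal projection onto $\overline\mft_{\omega_\epsilon}$. Throughout, $\epsilon$ is small and $M$ stands for $\epsilon^{-N}$. The exponent $N$ may grow from one occurrence to the next, but it never depends on $\epsilon$ or on the functions being estimated.

The metric $\omega_\epsilon$ is bounded below by a fixed metric, and $\|\omega_\epsilon\|_{C^4}\le M$. In particular, passing between pointwise or $L^2$ norms for $\omega_\epsilon$ and for the background metric costs a factor $M$.

\begin{lemma}\label{lem:schauder}
$\|\phi\|_{C^{4,\gamma}}\le M\big(\|\scL\phi\|_{C^{0,\gamma}}+\|\phi\|_{L^2}\big)$.
\end{lemma}

\begin{proof}
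Fix a finite holomorphic atlas. Given a point of $X$, make an affine change of coordinates so that the point is the origin and $\omega_\epsilon$ is Euclidean there. The linear part of this change and its inverse are bounded by $M$. So in the new coordinates $z$, the coefficients of $\omega_\epsilon$ have $C^4$ norm at most $M$ on a ball of radius $1/M$.

Put $z=\delta w$, where $\delta$ is a sufficiently high power of $\epsilon$. On $\{|w|<2\}$ the metric $\delta^{-2}\omega_\epsilon$ is then within $C\epsilon$ of the Euclidean metric in $C^4$. Its Lichnerowicz operator $\delta^4\scL$ is thus uniformly elliptic with coefficients bounded in $C^1$. The interior Schauder estimate \cite{DN} gives, in the coordinates $w$,
$$\|\phi\|_{C^{4,\gamma}(|w|<1)}\le C\big(\|\delta^4\scL\phi\|_{C^{0,\gamma}(|w|<2)}+\|\phi\|_{C^0(|w|<2)}\big),$$
with $C$ independent of the point and of $\epsilon$. Returning to the fixed atlas costs a factor $M$, and the H\"older quotients of points more than $1/M$ apart are bounded by $M$ times a supremum norm. Hence $\|\phi\|_{C^{4,\gamma}}\le M(\|\scL\phi\|_{C^{0,\gamma}}+\|\phi\|_{C^0})$ on $X$.

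Finally, averaging over balls of radius $t$ gives $\|\phi\|_{C^0}\le t\|\phi\|_{C^1}+Ct^{-m-n}\|\phi\|_{L^2}$. Take $t=1/(2M)$.
\end{proof}

\begin{proposition}\label{prop:inverse}
On invariant functions, $\scL+\Pi:C^{4,\gamma}\to C^{0,\gamma}$ is an isomorphism, and its inverse has norm at most $M$.
\end{proposition}

\begin{proof}
Given $\phi$, Proposition \ref{prop:gap} provides $h\in\overline\mft_{\omega_\epsilon}$ with $\|d(\phi-h)\|_{L^2}\le M\|\db\nabla\phi\|_{L^2}$. We may add a constant to $h$, so the Poincar\'e inequality of the background metric gives the same bound for $\|\phi-h\|_{L^2}$. Passing to the norms of $\omega_\epsilon$, we get $\|\phi-\Pi\phi\|_{L^2}^2\le M\int\phi\,\scL\phi\,\mu_\epsilon$. Therefore
$$\|\phi\|_{L^2}^2\le M\int_X\phi\,(\scL+\Pi)\phi\;\mu_\epsilon,\qquad\text{and so}\qquad\|\phi\|_{L^2}\le M\|(\scL+\Pi)\phi\|_{L^2}.$$
Since $\scL\Pi=0$, Lemma \ref{lem:schauder} applied to $\Pi\phi$ gives
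\begin{equation}\label{eq:pi}
\|\Pi\phi\|_{C^{4,\gamma}}\le M\|\phi\|_{L^2}.
\end{equation}
Applying the same lemma to $\phi$ and using these two bounds yields $\|\phi\|_{C^{4,\gamma}}\le M\|(\scL+\Pi)\phi\|_{C^{0,\gamma}}$. The operator is thus injective. It is a compact perturbation of $\Delta^2+1$, so it is also onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small invariant $\phi\in C^{4,\gamma}$, let $\xi_\phi=\nabla(h_\epsilon+\Pi\phi)\in\mft$, and define an invariant function in $C^{0,\gamma}$ by
$$P(\phi)=S(\omega_\epsilon+\ddb\phi)-(h_\epsilon+\Pi\phi)-\xi_\phi\phi.$$
If $P(\phi)=0$, then by \eqref{eq:potential} the scalar curvature of $\omega_\epsilon+\ddb\phi$ has gradient $\xi_\phi$, so this metric is extremal.

By Theorem \ref{thm:approx}, $P(0)=O(\epsilon^p)$ for every $p$. By \eqref{eq:lin},
$$DP_0(\phi)=-(\scL+\Pi)\phi+\Re(\nabla\phi)\big(P(0)\big).$$
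The last term has operator norm smaller than every power of $\epsilon$, so Proposition \ref{prop:inverse} gives $\|DP_0^{-1}\|\le M$.

On a ball $\|\phi\|_{C^{4,\gamma}}\le1/M$ we have $\omega_\epsilon+\ddb\phi\ge\frac12\omega_\epsilon$, so the inverse of this metric has $C^{0,\gamma}$ norm at most $M$. In coordinates, scalar curvature is a polynomial in the inverse metric and the first two derivatives of the metric. The only other nonlinear term of $P$ is the quadratic term $\nabla(\Pi\phi)(\phi)$, which is controlled by \eqref{eq:pi}. Hence $\|D^2P\|\le M$ on this ball.

Now fix one $M=\epsilon^{-N}$ for which all these bounds hold, and consider
$$\phi\mapsto\phi-DP_0^{-1}P(\phi)$$
on the closed ball of radius $1/(2M^2)$. Its derivative there has norm at most $1/2$. It moves the origin by at most $M\|P(0)\|_{C^{0,\gamma}}$, which is less than $1/(4M^2)$ once $\epsilon$ is small. It is therefore a contraction of the ball, and its fixed point solves $P(\phi)=0$.

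The solution is smooth by the usual bootstrap. If $\phi\in C^{k,\gamma}$ with $k\ge4$, the equation puts the scalar curvature in $C^{k-1,\gamma}$, and elliptic regularity then gives $\phi\in C^{k+1,\gamma}$. Thus $\omega_\epsilon+\ddb\phi$ is an extremal metric in $c_1(rL+H)$ for every sufficiently large $r=1/\epsilon$.
\end{proof}

\end{document}
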